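\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\btau}{{\boldsymbol{\tau}}}
\newcommand{\bpsi}{{\boldsymbol{\psi}}}
\newcommand{\p}{\partial}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hn}{\langle h\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Sharp Interface Limit\\ for a Stokes/Allen-Cahn System}
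\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the error estimates of Abels and Liu for the sharp interface limit of a Stokes/Allen-Cahn system in a bounded planar domain. Neither the velocity nor the pressure is expanded, and the approximate solution does not depend on the exact one. The critical convection term is absorbed by the linearized Allen-Cahn operator with the help of a dual Stokes problem. The estimates, originally obtained for short times, hold on the whole interval on which the smooth limit solution is given. We also show that a bound on the initial energy, which the original proof uses tacitly for the velocity estimate, cannot be omitted.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction, Main Result, and Outline}

The boundary between two immiscible fluids can be modelled as a surface, or as a layer of small thickness $\eps$ across which an order parameter passes from $-1$ to $1$. To relate the two descriptions one has to show that the diffuse model converges to the sharp one as $\eps\to0$. For equations without flow this was done by de Mottoni and Schatzman \cite{dMS} and by Alikakos, Bates, and Chen \cite{ABC}. They build an approximate solution by matched asymptotics and control the error by a lower bound for the spectrum of the linearized operator, cf.\ Chen \cite{Chen}.

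The first result of this kind with a coupling to a fluid is due to Abels and Liu \cite{AL}. They expand velocity, pressure, and order parameter, and they feed the leading error of the velocity back into the approximate solution, which therefore depends on the exact solution. The scheme was carried over to Navier-Stokes/Allen-Cahn systems by Jiang, Su, and Xie \cite{JSX} and by Abels and Fei \cite{AF}, who simplified the feedback term and removed the restriction to short times by using expansions of higher order and better prepared data. Recently Abels, Fei, Liu, and Moser \cite{AFLM} replaced the feedback by a theory of the linearized system in weighted spaces, based on the linearized free boundary problem. The relative energy method of Fischer, Laux, and Simon \cite{FLS}, extended to flows by Hensel and Liu \cite{HL}, needs no expansion. It gives the rate $\eps$ for the velocity in $L^2$ and for the phases in $L^1$, but not the finer estimates of \cite{AL}. Our purpose is to prove these finer estimates by a short and direct argument.

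Let $\Omega\subseteq\R^2$ be a bounded domain with smooth boundary. We study classical solutions of
\begin{alignat}{2}
-\Delta\ve_\eps+\nabla p_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps),\quad \Div\ve_\eps=0&\qquad&\text{in }\Omega\times(0,T_0),\label{eq:Stokes}\\
\p_tc_\eps+\ve_\eps\cdot\nabla c_\eps&=\Delta c_\eps-\eps^{-2}f'(c_\eps)&&\text{in }\Omega\times(0,T_0),\label{eq:AC}\\
(\ve_\eps,c_\eps)|_{\p\Omega}&=(0,-1),\quad c_\eps|_{t=0}=c_{0,\eps}.\label{eq:BC}
\end{alignat}
The potential $f\in C^\infty(\R)$ satisfies $f(\pm1)=f'(\pm1)=0$, $f''(\pm1)>0$, and $f(c)=f(-c)>0$ for $|c|<1$. Testing \eqref{eq:Stokes} with $\ve_\eps$ and \eqref{eq:AC} with $-\eps\Delta c_\eps+\eps^{-1}f'(c_\eps)$ shows that the energy
\[
E_\eps(c)=\int_\Omega\Big(\frac\eps2|\nabla c|^2+\frac1\eps f(c)\Big)\sd x
\]
does not increase along solutions. Let $\theta_0$ be the solution of $\theta_0''=f'(\theta_0)$ with $\theta_0(0)=0$ and $\theta_0(\pm\infty)=\pm1$, and let $\sigma=\int_\R(\theta_0')^2$. The limit problem reads
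\begin{alignat}{2}
-\Delta\ve+\nabla p&=0,\quad\Div\ve=0&\qquad&\text{in }\Omega^\pm(t),\label{eq:L1}\\
[2D\ve-p\mathbf I]\no&=-\sigma H\no,\quad[\ve]=0&&\text{on }\Gamma_t,\label{eq:L2}\\
V-\no\cdot\ve&=H&&\text{on }\Gamma_t,\label{eq:L3}
\end{alignat}
with $\ve|_{\p\Omega}=0$. The simple closed curve $\Gamma_t=\p\Omega^+(t)\subseteq\Omega$ divides $\Omega$ into $\Omega^\pm(t)$, and its unit normal $\no$ points into $\Omega^+(t)$. The normal velocity $V$, the curvature $H$, and the jump $[\,\cdot\,]$ refer to $\no$, and $D\ve$ is the symmetric gradient.

We fix a smooth solution on $[0,T_0]$. This means that $\Gamma=\bigcup_t\Gamma_t\times\{t\}$ is smooth and that $\ve,p$ are smooth up to the boundary in $\Omega^\pm=\bigcup_t\Omega^\pm(t)\times\{t\}$. Let $d_\Gamma$ be the signed distance to $\Gamma_t$, positive in $\Omega^+(t)$. We write $\Gamma_t(\delta)$ and $\Gamma(\delta)$ for the set $\{|d_\Gamma|<\delta\}$ in space and in space-time, respectively. The number $\delta>0$ is so small that the closure of $\Gamma_t(3\delta)$ lies in $\Omega$ and carries smooth normal coordinates for all $t$. There $\p_\no$ and $\nabla_\btau$ denote the normal derivative and the tangential gradient. Finally, let $\zeta\colon\R\to[0,1]$ be smooth with $\zeta=1$ on $[-\delta,\delta]$ and $\zeta=0$ outside $(-2\delta,2\delta)$, and let
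\[
c_{A,0}^0=\Big(\zeta(d_\Gamma)\,\theta_0\big(\tfrac{d_\Gamma}\eps\big)+(1-\zeta(d_\Gamma))\sgn d_\Gamma\Big)\Big|_{t=0}.
\]

\begin{thm}\label{thm:main}
Let $(\ve_\eps,c_\eps)$, $0<\eps\le1$, solve \eqref{eq:Stokes}--\eqref{eq:BC} with smooth initial values such that
\begin{equation}\label{eq:data}
\|c_{0,\eps}-c_{A,0}^0\|_{L^2(\Omega)}\le C_0\eps^{5/2},\qquad\|c_{0,\eps}\|_{L^\infty(\Omega)}\le C_0
\end{equation}
for some $C_0\ge1$. Then there are $\eps_0,R>0$ and functions $c_A,\ve_A$, which depend on $\eps$ but not on $c_{0,\eps}$, such that the following holds for $0<\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] The difference $u=c_\eps-c_A$ satisfies
\begin{align*}
\sup_{0\le t\le T_0}\|u(t)\|_{L^2(\Omega)}+\|\nabla u\|_{L^2(\Omega\times(0,T_0)\setminus\Gamma(\delta))}&\le R\eps^{5/2},\\
\|\nabla_\btau u\|_{L^2(\Gamma(2\delta))}+\eps\|\p_\no u\|_{L^2(\Gamma(2\delta))}&\le R\eps^{5/2}.
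\end{align*}
\item[(ii)] Put $t_\eps=0$ if $\sup_\eps E_\eps(c_{0,\eps})<\infty$, and $t_\eps=\eps^4$ otherwise. Then for every $q\in[1,2)$
\[
\|\ve_\eps-\ve_A\|_{L^2(t_\eps,T_0;L^q(\Omega))}\le C_q\eps^2 .
\]
\item[(iii)] As $\eps\to0$, we have $c_A\to\pm1$ uniformly on compact subsets of $\Omega^\pm$, and $\ve_A=\ve+O(\eps^2)$ in $L^\infty(\Omega\times(0,T_0))$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:energy}
This is \cite[Theorem~1.1]{AL}, with $T_0$ in place of a small time $T$ and with $O(\eps^2)$ in place of $O(\eps)$ in (iii). One point differs. In \cite{AL} the estimate (ii) is stated with $t_\eps=0$ under \eqref{eq:data} alone. Its proof, however, uses that the initial energies are bounded (see the end of the proof of Proposition~3.6 there), and this does not follow from \eqref{eq:data}. We show in Appendix~\ref{app:energy} that (ii) with $t_\eps=0$ is false in general if only \eqref{eq:data} is assumed.
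\end{rem}

As usual, the proof consists of a consistency part and a stability part. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and work with
\begin{equation}\label{eq:norm}
\|u\|_\eps^2=\int_\Omega\Big(|\nabla u|^2+\eps^{-2}f''(c_A)u^2\Big)\sd x+\Lambda\|u\|^2,
\end{equation}
where $\Lambda$ is a large constant, fixed in Lemma~\ref{lem:spectral}. The consistency part is the following result.

\begin{thm}\label{thm:approx}
For small $\eps$ there is a function $h=h_\eps$, bounded in $C([0,T_0];C^{3/2}(\T))$ uniformly in $\eps$ and vanishing at $t=0$, with the following property. Let $c_A=c^h$ be the shifted profile defined in \eqref{eq:ch} below, and let $\ve_A$ be the exact solution of \eqref{eq:Stokes} with $c_A$ in place of $c_\eps$ and $\ve_A|_{\p\Omega}=0$. Then the residual
\[
r_A=\p_tc_A+\ve_A\cdot\nabla c_A-\Delta c_A+\eps^{-2}f'(c_A)
\]
satisfies
\begin{equation}\label{eq:res}
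\Big|\int_\Omega r_A(t)\,u\sd x\Big|\le\eps^{5/2}\kappa_\eps(t)\|u\|_\eps\qquad\text{for all }u\in H^1(\Omega)\text{ and a.e.\ }t,
\end{equation}
where $\kappa_\eps$ is bounded in $L^2(0,T_0)$.
\end{thm}

Two observations make the proof short. The first is that the velocity need not be computed to the order $\eps^2$, because a bound is enough. The velocity generated by $c^h$ differs from $\ve$ by at most $C\eps^2(1+\|h\|_{C^{3/2}})$, and Schauder's theorem then provides a shift $h$ for which the leading part of the residual is orthogonal to $\theta_0'$. Such a residual needs no further corrector.

The second observation concerns the term $\int_\Omega u\,(\ve_\eps-\ve_A)\cdot\nabla c_A\sd x$, which is the reason for the feedback in \cite{AL,AF,JSX}. We rewrite it by means of the Stokes flow driven by $u\nabla c_A$. This force is almost normal to $\Gamma_t$, so its most singular part is a gradient and goes into the pressure. As a result the quadratic part of the term is bounded by $C\|u\|^{1/2}\|u\|_\eps^{3/2}$ and can simply be absorbed.

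Several tools are borrowed. The shifted stretched variable comes from \cite{CHL,AL}, and fixing the shift by an orthogonality condition is the Lyapunov-Schmidt idea, cf.\ e.g.\ \cite{PR}. The splitting of $u$ in Lemma~\ref{lem:spectral} goes back to \cite{dMS,Chen}, and versions of it are used in \cite{AM,AFLM}. The exact Stokes velocity of a profile occurs as an auxiliary function in \cite{AL}. The integration by parts in \eqref{eq:parts} is that of \cite[Proposition~3.6]{AL} and \cite[Lemma~2.5]{AF}, and the duality argument for (ii) is also from \cite{AL}. We prove all these steps here, and quote only classical facts.

Section~\ref{sec:prelim} collects notation and preliminary estimates. The velocity of a shifted profile is estimated in Section~\ref{sec:velocity}. Theorem~\ref{thm:approx} is proved in Section~\ref{sec:approx} and Theorem~\ref{thm:main} in Section~\ref{sec:difference}. The appendix deals with two points concerning the hypotheses.

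\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps$ is sufficiently small. Constants $C,\nu>0$ and $O$-terms are uniform in $\eps$ and $t$, and we often suppress $t$.

\subsection{Coordinates}

Let $X_0(\cdot,t)\colon\T=\R/\mathbb Z\to\Gamma_t$ be a smooth family of parametrizations with constant speed $\ell(t)$ and unit tangent $\btau$, so that $\p_s\btau=\ell H\no$. In $\Gamma_t(3\delta)$ we use the coordinates
\[
x=X(r,s)=X_0(s)+r\no(s),\qquad r=d_\Gamma(x,t),\quad s=S(x,t),
\]
and we identify functions of $x$ with functions of $(r,s)$. With $J=\ell(1-rH)$ we have $\mathrm dx=J\sd r\sd s$ and $\nabla=\no\,\p_r+J^{-1}\btau\,\p_s$. In particular,
\begin{equation}\label{eq:div}
J\,\no\otimes\no:\nabla\bpsi=J\,\no\cdot\p_r\bpsi=-\btau\cdot\p_s\bpsi\qquad\text{if }\Div\bpsi=0.
\end{equation}

The limit problem enters through two identities. By \eqref{eq:L1} and \eqref{eq:L2},
\begin{equation}\label{eq:weak}
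\int_\Omega\nabla\ve:\nabla\bpsi\sd x=\sigma\int_{\T}\ell H\,\no\cdot\bpsi(0,s)\sd s
\end{equation}
for all divergence free $\bpsi\in H^1_0(\Omega)^2$. Moreover, there is a smooth function $a(s,t)$ with
\begin{equation}\label{eq:a}
\p_td_\Gamma+\ve\cdot\nabla d_\Gamma-\Delta d_\Gamma=-a\,r+O(r^2)\qquad\text{in }\Gamma(3\delta).
\end{equation}
Indeed, the left-hand side is smooth on either side of $\Gamma$ and vanishes on $\Gamma$ by \eqref{eq:L3}. Its $r$-derivative does not jump, because of $[\ve]=0$ and \eqref{eq:div}.

\subsection{The Profiles and the Stretched Variable}

The function $\theta_0$ is odd, and $\theta_0'$ is positive and comparable to $\exp(-\sqrt{f''(1)}\,|\rho|)$. It lies in the kernel of $L=-\p_\rho^2+f''(\theta_0)$, whose essential spectrum starts at $f''(1)>0$. Hence $0$ is the lowest eigenvalue of $L$, it is simple, and
\begin{equation}\label{eq:gap}
\int_\R\big((U')^2+f''(\theta_0)U^2\big)\sd\rho\ge\nu\|U\|_{H^1(\R)}^2\qquad\text{if }\int_\R U\theta_0'\sd\rho=0.
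\end{equation}
The equation $L\theta_2=\rho\theta_0'$ is solved by
\[
\theta_2(\rho)=\theta_0'(\rho)\int_0^\rho\theta_0'(z)^{-2}\int_{|z|}^\infty y\,\theta_0'(y)^2\sd y\sd z .
\]
We fix $\alpha>0$ such that $\theta_0'$, $\theta_2$, and their derivatives are $O(e^{-2\alpha|\rho|})$.

We may assume that $\zeta$ is even, since a change of $\zeta$ alters $c_{A,0}^0$ by an exponentially small amount. Define the truncated profiles and the weight
\[
\Theta=\zeta(\eps\rho)\theta_0+(1-\zeta(\eps\rho))\sgn\rho,\qquad\Theta_2=\zeta(\eps\rho)\theta_2,\qquad\omega=e^{-\alpha|\rho|}\mathbf 1_{\{|\eps\rho|\le2\delta\}}.
\]
Then $\Theta$ is odd and $|\Theta|\le1$. The functions $\Theta'$, $\Theta_2$, and their derivatives are $O(\omega)$, even after multiplication by a power of $\rho$. The differences $\Theta-\theta_0$, $\Theta_2-\theta_2$, and their derivatives are $O(\eps^ke^{-\alpha|\rho|})$ for every $k$. Therefore
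\begin{equation}\label{eq:ode}
-\Theta''+f'(\Theta)=O(\eps^4\omega),\qquad-\Theta_2''+f''(\Theta)\Theta_2=\rho\Theta'+O(\eps^2\omega).
\end{equation}

Let $C^{3/2}(\T)$ be the H\"older space with norm $\|h\|_{L^\infty}+\|\p_sh\|_{C^{1/2}}$. We call $h$ \emph{admissible} if $\eps\|h\|_{C^{3/2}}\le1$, and we write $\hn=1+\|h\|_{C^{3/2}}$. For admissible $h$ we put
\begin{equation}\label{eq:ch}
\rho=\frac r\eps-\eps h(s),\qquad c^h=\Theta(\rho)+\eps^2a(s)\Theta_2(\rho)\qquad\text{in }\Gamma_t(3\delta).
\end{equation}
For $|r|>\frac52\delta$ we have $c^h=\pm1$ and $\omega(\rho)=0$, and we extend both functions to $\Omega$ by these values. Since $\eps\nabla\rho=\no-\eps^2\nabla h$,
\begin{equation}\label{eq:gradc}
\eps\nabla c^h=\Theta'\no+\eps^2\mathbf b,\qquad\mathbf b=a\Theta_2'\no-(\Theta'+\eps^2a\Theta_2')\nabla h+\eps\Theta_2\nabla a .
\end{equation}
We note that $\mathrm dx=\eps J\sd\rho\sd s$ and $J=\ell+O(\eps(1+|\rho|))$. For $Z=Z(s)$ and $w\in H^1(\Omega)$ we have
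\begin{equation}\label{eq:layer}
\int_\Omega\omega|Z|\sd x\le C\eps\|Z\|_{L^1(\T)},\qquad\int_\Omega\omega w^2\sd x\le C\eps\|w\|\,\|w\|_{H^1(\Omega)}.
\end{equation}
The second bound follows from the inequality $\sup w^2\le C\|w\|_{L^2}\|w\|_{H^1}$ on each normal segment.

\subsection{Estimates for the Stokes System}

Let $\bpsi=\cS\g$ be the solution of $-\Delta\bpsi+\nabla\pi=\g$, $\Div\bpsi=0$, $\bpsi|_{\p\Omega}=0$. The operator $\cS$ is symmetric and vanishes on gradients. By the classical $L^p$-theory \cite[Section~IV.6]{Galdi}, it preserves smoothness and is bounded from $L^p$ to $W^2_p$ and from $W^{-1}_p$ to $W^1_p$ for $1<p<\infty$. In particular,
\begin{equation}\label{eq:Lp}
\|\cS\g\|_{H^2}\le C\|\g\|,\qquad\|\nabla\cS\g\|_{L^\infty}\le C_p\|\g\|_{L^p}\quad\text{for }p>2.
\end{equation}
The velocity generated by an order parameter $c$ is $\cV(c)=-\eps\,\cS\Div(\nabla c\otimes\nabla c)$. The map $\cV\colon C^1(\overline\Omega)\to C^0(\overline\Omega)^2$ is continuous, and
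\begin{equation}\label{eq:dual}
\int_\Omega\cV(c)\cdot\g\sd x=\eps\int_\Omega\nabla c\otimes\nabla c:\nabla\cS\g\sd x\qquad\text{for all }\g\in L^2(\Omega)^2.
\end{equation}

The next lemma is the dual form of the classical fact that layer potentials with H\"older continuous densities are bounded.

\begin{lem}\label{lem:curve}
Let $\gamma(s)=X(k(s),s)$, where $|k|\le3\delta$ and $\|\p_sk\|_{C^{1/2}}\le1$. Let $\bpsi=\cS\g$, where $\g\in C_0^\infty(\Omega)^2$ and $\|\g\|_{L^1}\le1$. Then for all $b\in C^{1/2}(\T)$
\[
\int_{\T}|\bpsi(\gamma(s))|\sd s\le C,\qquad\Big|\int_{\T}b(s)\,(\nabla\bpsi)(\gamma(s))\sd s\Big|\le C\|b\|_{C^{1/2}} .
\]
\end{lem}

\begin{proof}
Let $\Phi(x)=\frac1{4\pi}\big(-\log|x|\,\mathbf I+|x|^{-2}x\otimes x\big)$ be the fundamental solution of the Stokes system. Since $\cS$ is symmetric and maps $L^2$ to $L^\infty$, it maps $L^1$ to $L^2$. So $\bpsi-\Phi*\g$ is bounded in $L^2(\Omega)$. This difference solves the homogeneous Stokes system. It is therefore biharmonic in $\Omega$, and bounded in $C^1$ on the closure of $\Gamma_t(3\delta)$. By Fubini's theorem it remains to prove both bounds for $\Phi(\cdot-x)$ in place of $\bpsi$, uniformly in $x\in\Omega\setminus\gamma(\T)$.

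After a shift of the parameter, $\gamma(0)$ is a point of the curve nearest to $x$. Then $z=\gamma(0)-x$ is orthogonal to $e=\gamma'(0)$, and for $|s|\le\frac12$
\[
|\gamma(s)-x|\ge\tfrac12|\gamma(s)-\gamma(0)|\ge\nu|s|,\qquad|z+se|\ge\nu|s|,\qquad|\gamma(s)-x-(z+se)|\le C|s|^{3/2}.
\]
The first bound follows, as $\log|s|$ is integrable. The kernel $K=\nabla\Phi$ is odd, smooth away from $0$, and homogeneous of degree $-1$. Hence $|K(y)-K(y')|\le C|y-y'|/(|y||y'|)$, and
\[
b(s)K(\gamma(s)-x)=b(0)K(z+se)+O\big(\|b\|_{C^{1/2}}|s|^{-1/2}\big).
\]
In the integral of $K(z+se)$ we pair $s$ with $-s$ and use
\[
|K(z+se)+K(z-se)|=|K(se+z)-K(se-z)|\le\frac{C|z|}{|z|^2+s^2}.
\]
The integral of the right-hand side is bounded independently of $z$.
\end{proof}

\subsection{Spectral Decomposition}

We fix smooth functions $\chi_1,\chi_2$ on $\Omega$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ depends only on $r$, equals $1$ for $|r|\le\frac52\delta$, and is supported in $\Gamma_t(3\delta)$.

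\begin{lem}\label{lem:spectral}
Let $c_A=c^h$ with $\|h\|_{C^{3/2}}\le M$. There are $\Lambda,C$, depending on $M$, such that for small $\eps$ every $u\in H^1(\Omega)$ satisfies $\|u\|_\eps^2\ge\|u\|^2$ and can be written as
\[
u=u_0+u_1,\qquad u_0=\eps^{-1/2}Z(s)\Theta'(\rho),
\]
where
\begin{equation}\label{eq:split}
\|Z\|_{L^2(\T)}+\|u_1\|\le C\|u\|,\qquad\|Z\|_{H^1(\T)}+\eps^{-1}\|u_1\|+\|\nabla u_1\|\le C\|u\|_\eps .
\end{equation}
\end{lem}

\begin{proof}
Let $Q(u)$ be the integral in \eqref{eq:norm}, and let $N(w)=\eps^{-2}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2$. Expanding the gradients gives
\[
Q(\chi_1u)+Q(\chi_2u)\le Q(u)+C\|u\|^2.
\]
Since $c_A=\pm1$ on the support of $\chi_2$, we have $Q(\chi_2u)\ge\nu N(\chi_2u)$.

We regard $U=J^{1/2}\chi_1u$ as a function of $(r,s)\in\R\times\T$. Then $J|\p_r(\chi_1u)|^2=(\p_rU-\frac{\p_rJ}{2J}U)^2$, and we integrate the mixed term by parts in $r$. As $f''(c_A)=f''(\theta_0(\rho))+O(\eps^2)$, we obtain
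\[
Q(\chi_1u)+C\|u\|^2\ge\int_{\T}\int_\R\Big((\p_rU)^2+\eps^{-2}f''(\theta_0(\rho))U^2+\nu(\p_sU)^2\Big)\sd r\sd s .
\]
Let $\phi=\eps^{-1/2}\theta_0'(\rho)$, $Y(s)=\sigma^{-1}\int_\R U\phi\sd r$, and $U_1=U-Y\phi$. Both $\phi$ and $\p_s\phi$ are bounded in $L^2(\R)$ for each $s$. Hence $\|Y\|_{L^2}\le C\|u\|$ and
\[
\|\p_sY\|_{L^2}+\|\p_sU_1\|_{L^2}\le C\big(\|\p_sU\|_{L^2}+\|u\|\big).
\]
Because $L\theta_0'=0$, we may replace $U$ by $U_1$ in the first two terms of the double integral. Now \eqref{eq:gap} applies for each $s$, and altogether
\[
\|Y\|_{H^1}^2+N(U_1)+N(\chi_2u)\le C\big(Q(u)+C'\|u\|^2\big).
\]
We choose $\Lambda=C'+1$ and $Z=\ell^{-1/2}Y$. Then
\[
u_1=\chi_2(\chi_2u)+\chi_1J^{-1/2}U_1+\eps^{-1/2}Y\eta,\qquad\eta=\chi_1J^{-1/2}\theta_0'(\rho)-\ell^{-1/2}\Theta'(\rho).
\]
Since $|\eta|+\eps|\nabla\eta|\le C\eps e^{-\alpha|\rho|}$, we have $N(\eps^{-1/2}Y\eta)\le C\|Y\|_{H^1}^2$. This gives the second estimate in \eqref{eq:split}. The first one follows from $\|u_0\|\le C\|Z\|_{L^2}\le C\|u\|$.
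\end{proof}

Differentiating the decomposition, we find
\begin{equation}\label{eq:gradu}
\nabla u=\eps^{-3/2}Z\Theta''\no+\mathbf R,\qquad\|\mathbf R\|\le C\|u\|_\eps .
\end{equation}
The first term is normal, and it is exponentially small outside $\Gamma_t(\delta)$. Therefore
\begin{equation}\label{eq:control}
\|\nabla_\btau u\|_{L^2(\Gamma_t(2\delta))}+\|\nabla u\|_{L^2(\Omega\setminus\Gamma_t(\delta))}\le C\|u\|_\eps,\qquad\eps\|\nabla u\|\le C\big(\|u\|+\eps\|u\|_\eps\big).
\end{equation}

\section{Approximation of the Velocity}\label{sec:velocity}

The following estimate replaces the matched asymptotic expansion of the Stokes system.

\begin{prop}\label{prop:velocity}
There is a constant $C$ such that for all admissible $h$
\[
\|\cV(c^h)-\ve\|_{L^\infty(\Omega)}\le C\eps^2\hn .
\]
\end{prop}

\begin{proof}
Let $\g\in C_0^\infty(\Omega)^2$ with $\|\g\|_{L^1}\le1$, let $\bpsi=\cS\g$, and put
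\[
m(r)=\int_{\T}\ell H\,\no\cdot\bpsi(r,s)\sd s .
\]
By \eqref{eq:weak}, $\int_\Omega\ve\cdot\g\sd x=\sigma m(0)$. By \eqref{eq:div} and an integration by parts,
\[
m'(r)=\int_{\T}\p_s(\ell HJ^{-1}\btau)\cdot\bpsi\sd s.
\]
Thus $m''$ involves only $\bpsi$ and $\nabla\bpsi$, and Lemma~\ref{lem:curve} gives $|m|+|m''|\le C$. Since $(\Theta')^2$ is even, Taylor's formula yields
\begin{equation}\label{eq:m}
\int_\R\Theta'(\rho)^2m(\eps\rho)\sd\rho=\int_\Omega\ve\cdot\g\sd x+O(\eps^2).
\end{equation}

Next we evaluate \eqref{eq:dual} by integrating first over the curves $\gamma_\rho(s)=X(\eps\rho+\eps^2h(s),s)$, to which Lemma~\ref{lem:curve} applies. By \eqref{eq:gradc}, the $C^{1/2}$-norm of $J\big(\eps^2\nabla c^h\otimes\nabla c^h-(\Theta')^2\no\otimes\no\big)$ along $\gamma_\rho$ is at most $C\eps^2\hn\omega(\rho)$. Using \eqref{eq:div} we get
\[
\int_\Omega\cV(c^h)\cdot\g\sd x=-\int_\R\Theta'(\rho)^2\int_{\T}\btau\cdot(\p_s\bpsi)(\gamma_\rho)\sd s\sd\rho+O(\eps^2\hn).
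\]
Now $(\p_s\bpsi)(\gamma_\rho)=\frac{\mathrm d}{\mathrm ds}\bpsi(\gamma_\rho)-\eps^2\p_sh\,(\p_r\bpsi)(\gamma_\rho)$, and $\p_s\btau=\ell H\no$. Moreover,
\[
\bpsi(\gamma_\rho)=\bpsi(\eps\rho,s)+\eps^2h\int_0^1(\p_r\bpsi)(\eps\rho+\lambda\eps^2h,s)\sd\lambda .
\]
Lemma~\ref{lem:curve} bounds the contributions of both terms containing $\p_r\bpsi$, so that
\[
-\int_{\T}\btau\cdot(\p_s\bpsi)(\gamma_\rho)\sd s=\int_{\T}\ell H\no\cdot\bpsi(\gamma_\rho)\sd s+O(\eps^2\hn)=m(\eps\rho)+O(\eps^2\hn).
\]
Together with \eqref{eq:m} this gives $\int_\Omega(\cV(c^h)-\ve)\cdot\g\sd x=O(\eps^2\hn)$. As $\g$ was arbitrary, the claim follows.
\end{proof}

\section{Approximate Solution of the Allen-Cahn Equation}\label{sec:approx}

\subsection{Choice of the Shift}

Let $h=h(s,t)$ be admissible for every $t$, and let $\cP=\p_t+\cV(c^h)\cdot\nabla-\Delta$, acting on functions of $(x,t)$. Subscripts on $h$ denote partial derivatives with respect to $(s,t)$. Define
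\[
B^h=\eps^{-2}\big(\cP d_\Gamma+\eps a\rho\big)-(\cP S)h_s,\qquad\overline B{}^h(s,t)=\frac{\int_\R B^h\,\Theta'(\rho)^2\sd\rho}{\int_\R\Theta'(\rho)^2\sd\rho},
\]
where the integral is taken at fixed $(s,t)$. If $h_t$ and $h_{ss}$ belong to $L^2$, the chain rule gives
\begin{equation}\label{eq:Prho}
\cP\rho=-a\rho+\eps\big(B^h-h_t+J^{-2}h_{ss}\big).
\end{equation}
By Proposition~\ref{prop:velocity} and \eqref{eq:a}, $\cP S$ is bounded and $\cP d_\Gamma=-ar+O(r^2+\eps^2\hn)$. Inserting $r=\eps\rho+\eps^2h$ we obtain
\begin{equation}\label{eq:B}
|B^h|\le C\big(\rho^2+\langle h(t)\rangle\big),\qquad|\overline B{}^h|\le C\langle h(t)\rangle,
\end{equation}
with $C$ independent of $h$.

\begin{lem}\label{lem:h}
There is a constant $M$ such that for small $\eps$ the problem
\begin{equation}\label{eq:h}
h_t-\ell^{-2}h_{ss}=\overline B{}^h\quad\text{on }\T\times(0,T_0),\qquad h|_{t=0}=0
\end{equation}
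has a solution with $\|h\|_{C([0,T_0];C^{3/2})}+\|(h_t,h_{ss})\|_{L^2(\T\times(0,T_0))}\le M$.
\end{lem}

\begin{proof}
For $b\in C^0(\T\times[0,T_0])$ let $k=\mathcal Hb$ solve $k_t-\ell^{-2}k_{ss}=b$ with $k|_{t=0}=0$. Since $\ell$ depends only on $t$, this is the heat equation after a change of the time variable. The heat kernel bounds and the energy estimate give, for $1<\mu<2$,
\[
\|k(t)\|_{C^\mu}\le C_\mu\int_0^t(t-t')^{-\mu/2}\|b(t')\|_{L^\infty}\sd t',\qquad\|(k_t,k_{ss})\|_{L^2}\le C\|b\|_{L^2}.
\]
Taking $\mu=\frac74$, we see from the Arzel\`a-Ascoli theorem that $\mathcal H$ is a compact operator into $C([0,T_0];C^{3/2})$.

Let $\mathcal K$ be the closed convex set of all $h$ in this space with $\|h(t)\|_{C^{3/2}}\le e^{\lambda t}$ for all $t$. Its elements are admissible if $\eps\le e^{-\lambda T_0}$. For fixed $\eps$ the map $h\mapsto\overline B{}^h$ is continuous from $\mathcal K$ to $C^0(\T\times[0,T_0])$, because $\cV\colon C^1\to C^0$ is continuous. By \eqref{eq:B},
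\[
\|\mathcal H\overline B{}^h(t)\|_{C^{3/2}}\le C\int_0^t(t-t')^{-3/4}e^{\lambda t'}\sd t'\le C_1\lambda^{-1/4}e^{\lambda t}\qquad\text{for }h\in\mathcal K,
\]
where $C_1$ is independent of $\lambda$ and $\eps$. For $\lambda=C_1^4$ the map $h\mapsto\mathcal H\overline B{}^h$ sends $\mathcal K$ into itself, and Schauder's theorem gives a fixed point. The $L^2$-bound follows from \eqref{eq:B} and the energy estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

From now on $h$ is the function of Lemma~\ref{lem:h}, $c_A=c^h$, $\ve_A=\cV(c_A)$, and constants may depend on $M$. The residual $r_A=\cP c_A+\eps^{-2}f'(c_A)$ vanishes where $\omega=0$. Elsewhere
\begin{align*}
\cP c_A&=(\Theta'+\eps^2a\Theta_2')\,\cP\rho-(\Theta''+\eps^2a\Theta_2'')|\nabla\rho|^2+\eps^2\big(\Theta_2\,\cP a-2\Theta_2'\,\nabla a\cdot\nabla\rho\big),\\
\eps^{-2}f'(c_A)&=\eps^{-2}f'(\Theta)+af''(\Theta)\Theta_2+O(\eps^2\omega).
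\end{align*}
Here $|\nabla\rho|^2=\eps^{-2}+O(\eps^2)$, $\cP a=O(1)$, and $\nabla a\cdot\nabla\rho=O(\eps)$. By \eqref{eq:Prho} and \eqref{eq:h},
\[
\cP\rho=-a\rho+\eps(B^h-\overline B{}^h)+O\big(\eps^2(1+|\rho|)|h_{ss}|\big).
\]
The terms of order $\eps^{-2}$ and of order $1$ cancel by \eqref{eq:ode}, and we are left with
\[
r_A=r_1+O\big(\eps^2(1+|h_{ss}|)\,\omega\big),\qquad r_1=\eps(B^h-\overline B{}^h)\Theta'=O(\eps\omega).
\]
By \eqref{eq:layer}, $\|r_A-r_1\|\le C\eps^{5/2}(1+\|h_{ss}\|_{L^2(\T)})$ and $\|r_1\|\le C\eps^{3/2}$. Split $u=u_0+u_1$ as in Lemma~\ref{lem:spectral}. Then $|\int_\Omega r_1u_1\sd x|\le C\eps^{5/2}\|u\|_\eps$. By the definition of $\overline B{}^h$ we may subtract $\ell$ from the Jacobian in the remaining integral, which gives
\[
\int_\Omega r_1u_0\sd x=\eps^{3/2}\int_{\T}Z\int_\R(B^h-\overline B{}^h)(\Theta')^2(J-\ell)\sd\rho\sd s=O\big(\eps^{5/2}\|u\|\big).
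\]
This proves \eqref{eq:res} with $\kappa_\eps(t)=C(1+\|h_{ss}(t)\|_{L^2(\T)})$.\qed

\section{The Difference of Exact and Approximate Solutions}\label{sec:difference}

\subsection{The Convection Term and the Nonlinear Remainder}

In this subsection $t$ is fixed, and $u\in C^1(\overline\Omega)$ satisfies
\begin{equation}\label{eq:boot}
\|u\|\le\eps^{9/4},\qquad\|u\|_{L^\infty}\le C_2 .
\end{equation}
Constants may depend on $C_2$. We use the decomposition $u=u_0+u_1$ of Lemma~\ref{lem:spectral}. The following lemma is the main step of the proof.

\begin{lem}\label{lem:conv}
The velocity error $\we=\cV(c_A+u)-\cV(c_A)$ satisfies
\[
\Big|\int_\Omega u\,\we\cdot\nabla c_A\sd x\Big|\le C\|u\|^{1/2}\|u\|_\eps^{3/2}+C\eps^2\|u\|_\eps^2 .
\]
\end{lem}

\begin{proof}
Let $\g=u\nabla c_A$ and $\bpsi=\cS\g$. By \eqref{eq:dual},
\begin{equation}\label{eq:twoterms}
\int_\Omega\we\cdot\g\sd x=2\eps\int_\Omega\nabla c_A\otimes\nabla u:D\bpsi\sd x+\eps\int_\Omega\nabla u\otimes\nabla u:\nabla\bpsi\sd x=:I_1+I_2 .
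\end{equation}

\emph{Step 1: The dual velocity.} Since $|\nabla c_A|\le C\omega/\eps$, the estimate \eqref{eq:layer} gives
\[
\|\nabla\bpsi\|^2=\int_\Omega\g\cdot\bpsi\sd x\le C\eps^{-1/2}\|u\|\,\|\bpsi\|_{H^1}.
\]
Hence $\|\bpsi\|_{H^1}\le C\eps^{-1/2}\|u\|$. To estimate the second derivatives we remove a gradient from $\g$. The function $G(\rho)=\int_0^\rho(\Theta')^2$ is bounded, and
\[
u_0\Theta'\nabla\rho=\eps^{-1/2}\chi_1Z\,\nabla\big(G(\rho)\big)=\nabla\big(\eps^{-1/2}\chi_1ZG(\rho)\big)-\eps^{-1/2}G(\rho)\nabla(\chi_1Z).
\]
Moreover, $\nabla c_A=\Theta'\nabla\rho+O(\eps)$ by \eqref{eq:gradc}, so that $\g=u_0\Theta'\nabla\rho+O(\eps^{-1}|u_1|+\eps|u|)$. As $\cS$ vanishes on gradients, \eqref{eq:Lp} and \eqref{eq:split} yield $\|\bpsi\|_{H^2}\le C\eps^{-1/2}\|u\|_\eps$. Applying \eqref{eq:layer} to $\nabla\bpsi$, we conclude that
\begin{equation}\label{eq:key}
\|\omega\nabla\bpsi\|^2\le C\eps\|\bpsi\|_{H^1}\|\bpsi\|_{H^2}\le C\|u\|\,\|u\|_\eps .
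\end{equation}

\emph{Step 2: The term $I_1$.} By \eqref{eq:gradc} and \eqref{eq:gradu},
\[
2\eps\nabla c_A\otimes\nabla u=\eps^{-1/2}Z\,\p_r\big(\Theta'(\rho)^2\big)\,\no\otimes\no+O\big(\omega(|\mathbf R|+\eps^2|\nabla u|)\big).
\]
The $O$-term contributes at most $C\|u\|_\eps\|\omega\nabla\bpsi\|$ to $I_1$. Put $\mathbf F=\eps^{-1/2}Z\,\Theta'(\rho)^2\btau$, which has compact support in $\Gamma_t(3\delta)$. By \eqref{eq:div} and two integrations by parts, the leading term contributes
\begin{equation}\label{eq:parts}
-\iint\p_r\mathbf F\cdot\p_s\bpsi\sd r\sd s=-\iint\p_s\mathbf F\cdot\p_r\bpsi\sd r\sd s .
\end{equation}
Since $|\p_s\mathbf F|\le C\eps^{-1/2}(|Z|+|\p_sZ|)\omega^2$, this is bounded by $C\|Z\|_{H^1}\|\omega\nabla\bpsi\|$. Now \eqref{eq:split} and \eqref{eq:key} give $|I_1|\le C\|u\|^{1/2}\|u\|_\eps^{3/2}$.

\emph{Step 3: The term $I_2$.} By \eqref{eq:Lp} with $p=\frac94$ and by \eqref{eq:boot},
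\[
\eps\|\nabla\bpsi\|_{L^\infty}\le C\|u\|_{L^{9/4}}\le C\|u\|^{8/9}\le C\eps^2.
\]
Hence $|I_2|\le C\eps^2\|\nabla u\|^2\le C\|u\|^2+C\eps^2\|u\|_\eps^2$ by \eqref{eq:control}. As $\|u\|\le\|u\|_\eps$, the proof is complete.
\end{proof}

The cubic term in the potential is of critical size at the order $\eps^{5/2}$. Its leading part vanishes by the symmetry of the profile, and this is why no restriction to short times arises.

\begin{lem}\label{lem:cubic}
The remainder $\mathcal N=f'(c_A+u)-f'(c_A)-f''(c_A)u$ satisfies
\[
\eps^{-2}\Big|\int_\Omega\mathcal Nu\sd x\Big|\le C\eps^{3/4}\|u\|_\eps^2 .
\]
\end{lem}

\begin{proof}
By Taylor's formula, $\mathcal Nu=\frac12f'''(c_A)u^3+O(u^4)$. We have $u^4\le16u_0^4$ where $|u_1|\le|u_0|$, and $u^4\le8C_2|u_1|^3$ elsewhere. Thus
\[
\mathcal Nu=\tfrac12f'''(c_A)u_0^3+O\big(u_0^4+u_0^2|u_1|+|u_1|^3\big).
\]
The function $f'''(\Theta)(\Theta')^3$ is odd, and $f'''(c_A)J=\ell f'''(\Theta)+O(\eps(1+|\rho|))$. Using \eqref{eq:split} and $\|Z\|_{L^\infty}\le C\|u\|_\eps$, we get
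\[
\Big|\int_\Omega f'''(c_A)u_0^3\sd x\Big|\le C\eps^{1/2}\int_{\T}|Z|^3\sd s\le C\eps^{1/2}\|u\|\,\|u\|_\eps^2 .
\]
For the other terms, \eqref{eq:layer}, \eqref{eq:split}, and the Gagliardo-Nirenberg inequality give
\begin{gather*}
\int_\Omega u_0^4\sd x\le C\eps^{-1}\|u\|^2\|u\|_\eps^2,\qquad\int_\Omega u_0^2|u_1|\sd x\le\|u_0^2\|\,\|u_1\|\le C\eps^{1/2}\|u\|\,\|u\|_\eps^2,\\
\int_\Omega|u_1|^3\sd x\le C\|u_1\|^2\|u_1\|_{H^1}\le C\eps\|u\|\,\|u\|_\eps^2 .
\end{gather*}
It remains to insert $\|u\|\le\eps^{9/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $c_A,\ve_A$ be as in Theorem~\ref{thm:approx}. Assertion (iii) follows from \eqref{eq:ch} and Proposition~\ref{prop:velocity}.

\smallskip\noindent\emph{Proof of (i).} The functions $c_\eps$ are uniformly bounded. If $cf'(c)\ge0$ for $|c|\ge1$, this is the maximum principle, and Appendix~\ref{app:bound} covers general $f$. So $u=c_\eps-c_A$ satisfies the second condition in \eqref{eq:boot}. It vanishes on $\p\Omega$ and belongs to $H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2)$. With $\we=\ve_\eps-\ve_A$ it solves
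\[
\p_tu+\ve_\eps\cdot\nabla u-\Delta u+\eps^{-2}f''(c_A)u=-\we\cdot\nabla c_A-\eps^{-2}\mathcal N-r_A .
\]
Since $h|_{t=0}=0$, we have $c_A|_{t=0}=c_{A,0}^0+O(\eps^2\omega)$, and hence $\|u(0)\|\le C\eps^{5/2}$.

Let $[0,T_\eps]\subseteq[0,T_0]$ be the maximal interval on which $\|u(t)\|\le\eps^{9/4}$. On this interval we test the equation with $u$. The transport term drops out, and Lemma~\ref{lem:conv}, Lemma~\ref{lem:cubic}, and \eqref{eq:res} give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|^2+\|u\|_\eps^2\le\Lambda\|u\|^2+C\|u\|^{1/2}\|u\|_\eps^{3/2}+C\eps^{3/4}\|u\|_\eps^2+\eps^{5/2}\kappa_\eps\|u\|_\eps .
\]
For small $\eps$, Young's inequality turns this into
\[
\frac{\mathrm d}{\mathrm dt}\|u\|^2+\|u\|_\eps^2\le C\|u\|^2+C\eps^5\kappa_\eps^2 .
\]
By Gronwall's lemma,
\begin{equation}\label{eq:final}
\sup_{0\le t\le T_\eps}\|u(t)\|^2+\int_0^{T_\eps}\|u\|_\eps^2\sd t\le C\eps^5,
\end{equation}
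with $C$ independent of $T_\eps$. For small $\eps$ the right-hand side is less than $\eps^{9/2}$, so $T_\eps=T_0$. Now (i) follows from \eqref{eq:final} and \eqref{eq:control}. We also record that
\begin{equation}\label{eq:gradfinal}
\int_0^{T_0}\|\nabla u\|^2\sd t\le C\eps^3 .
\end{equation}

\smallskip\noindent\emph{Proof of (ii).} We have $\|\nabla c_A\|\le C\eps^{-1/2}$ and $|f(c_\eps)|\le C(1-|c_\eps|)^2\le C(\omega+u^2)$. Hence
\[
E_\eps(c_\eps(t))=\tfrac\eps2\|\nabla c_\eps(t)\|^2+O(1)\qquad\text{for all }t.
\]
There is a time in $[0,t_\eps]$ at which the energy is at most $C$. For $t_\eps=0$ this is the hypothesis, and for $t_\eps=\eps^4$ it follows from \eqref{eq:gradfinal}. Since the energy does not increase, $\|\nabla c_\eps(t)\|\le C\eps^{-1/2}$ for $t\ge t_\eps$. We apply \eqref{eq:dual} to $c_\eps$ and $c_A$, and use \eqref{eq:Lp} with the exponent conjugate to $q$. This gives
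\[
\|\we\|_{L^q}\le C_q\,\eps\big(\|\nabla c_\eps\|+\|\nabla c_A\|\big)\|\nabla u\|\le C_q\,\eps^{1/2}\|\nabla u\|\qquad\text{for }t\ge t_\eps .
\]
Together with \eqref{eq:gradfinal} this proves (ii).\qed

\appendix
\section{Appendix}

\subsection{Uniform Bound for General Potentials}\label{app:bound}

We claim that \eqref{eq:data} implies $|c_\eps|\le3C_0$ for small $\eps$, without any condition on $f$ far from $[-1,1]$. Let $z\ge0$ solve
\[
\p_tz+\ve_\eps\cdot\nabla z=\Delta z,\qquad z|_{\p\Omega}=0,\qquad z|_{t=0}=(|c_{0,\eps}|-1)_+ .
\]
Then $z\le C_0$ and $\|z(0)\|\le C_0\eps^{5/2}$. Nash's estimate \cite{Nash} gives $\|z(t)\|_{L^\infty}\le Ct^{-1/2}\|z(0)\|$, with $C$ independent of the divergence free drift. (The adjoint equation contracts $L^1$, and the drift drops out of its $L^2$-identity. The inequality $\|w\|^2\le C\|w\|_{L^1}\|\nabla w\|$ then yields the dual bound from $L^1$ to $L^2$.)

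As long as $|c_\eps|\le3C_0$, we have $|f'(c_\eps)|\le C|c_\eps\mp1|$ for both signs, and the comparison principle gives $\pm c_\eps-1\le e^{Ct/\eps^2}z$. So $|c_\eps|\le1+e^{C\eps}C_0<3C_0$ up to the time $t=\eps^3$, and at that time $|c_\eps|\le1+C\eps$. Since $f''(\pm1)>0$, the constants $1+C\eps$ and $-1-C\eps$ are a supersolution and a subsolution of \eqref{eq:AC}. They bound $c_\eps$ at all later times.

\subsection{The Role of the Initial Energy}\label{app:energy}

We prove the last statement of Remark~\ref{rem:energy}. This subsection is not used in the proof of Theorem~\ref{thm:main}. Let $f(c)=\frac18(1-c^2)^2$ and $0\ne\phi\in C_0^\infty(\Omega)$ with $|\phi|\le1$. Fix $\eps\le\min(1,T_0)$, and let $(\ve^k,c^k)$ be the solution of \eqref{eq:Stokes}--\eqref{eq:BC} with initial value
\[
c_0^k=c_{A,0}^0+\eps^{5/2}\phi(x)\sin(kx_1).
\]
These data satisfy \eqref{eq:data} uniformly in $k$ and $\eps$, and $|c^k|\le2$. We claim that $\|\ve^k\|_{L^2(0,\eps;L^1(\Omega))}$ is unbounded as $k\to\infty$. In the following, constants depend on $\eps$ but not on $k$.

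Suppose that these norms are bounded. The bounded function $z=c^k-c_0^k$ has zero initial and boundary values and satisfies $\p_tz+\ve^k\cdot\nabla z-\Delta z=O(k|\ve^k|+k^2)$. Testing with $z$ gives $\|z(t)\|^2\le C(k\sqrt t+k^2t)$, which tends to $0$ uniformly for $t\le k^{-3}$. The energy inequality gives $\|\nabla c^k\|^2\le\|\nabla c_0^k\|^2+C$. Hence, for these $t$,
\[
\|\nabla z\|^2=\|\nabla c^k\|^2-\|\nabla c_0^k\|^2+2\int_\Omega z\,\Delta c_0^k\sd x=o(k^2).
\]
We test \eqref{eq:Stokes} with $\bpsi=(\p_2\xi,-\p_1\xi)$, where $\xi=\p_1\p_2(\phi^2)\ne0$. Uniformly for $t\le k^{-3}$,
\[
-k^{-2}\int_\Omega\ve^k\cdot\Delta\bpsi\sd x=\eps k^{-2}\int_\Omega\nabla c_0^k\otimes\nabla c_0^k:\nabla\bpsi\sd x+o(1)\longrightarrow\frac{\eps^6}2\int_\Omega\xi^2\sd x>0 .
\]
Thus $\|\ve^k(t)\|_{L^1}\ge\nu k^2$ on $(0,k^{-3})$ for large $k$. It follows that $\|\ve^k\|_{L^2(0,\eps;L^1)}^2\ge\nu^2k$, a contradiction.

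We can therefore choose $k=k(\eps)$ such that $\|\ve_\eps\|_{L^2(0,\eps;L^1)}\ge1/\eps$. For these data no uniformly bounded family $\ve_A$ satisfies $\|\ve_\eps-\ve_A\|_{L^2(0,T;L^q)}\le C\eps^2$ as $\eps\to0$, however small $T>0$ is.

\begin{thebibliography}{99}
\bibitem{AF} H.~Abels and M.~Fei. Sharp interface limit for a Navier-Stokes/Allen-Cahn system with different viscosities. \emph{SIAM J. Math. Anal.} 55 (2023). arXiv:2201.09343.
\bibitem{AFLM} H.~Abels, M.~Fei, Yadong Liu, and M.~Moser. Higher order convergence for the sharp interface limit of 3D Navier-Stokes/Allen-Cahn systems. Preprint (2026). arXiv:2606.30532.
\bibitem{AL} H.~Abels and Yuning Liu. Sharp interface limit for a Stokes/Allen-Cahn system. \emph{Arch. Ration. Mech. Anal.} 229 (2018), 417--502. Statements are quoted from the version arXiv:1611.04422.
\bibitem{AM} H.~Abels and A.~Marquardt. Sharp interface limit of a Stokes/Cahn-Hilliard system, Part~I: Convergence result. \emph{Interfaces Free Bound.} 23 (2021), 353--402.
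\bibitem{ABC} N.~D. Alikakos, P.~W. Bates, and X.~Chen. Convergence of the Cahn-Hilliard equation to the Hele-Shaw model. \emph{Arch. Ration. Mech. Anal.} 128 (1994), 165--205.
\bibitem{Chen} X.~Chen. Spectrum for the Allen-Cahn, Cahn-Hilliard, and phase-field equations for generic interfaces. \emph{Comm. Partial Differential Equations} 19 (1994), 1371--1395.
\bibitem{CHL} X.~Chen, D.~Hilhorst, and E.~Logak. Mass conserving Allen-Cahn equation and volume preserving mean curvature flow. \emph{Interfaces Free Bound.} 12 (2010), 527--549.
\bibitem{dMS} P.~de Mottoni and M.~Schatzman. Geometrical evolution of developed interfaces. \emph{Trans. Amer. Math. Soc.} 347 (1995), 1533--1589.
\bibitem{FLS} J.~Fischer, T.~Laux, and T.~M. Simon. Convergence rates of the Allen-Cahn equation to mean curvature flow: A short proof based on relative entropies. \emph{SIAM J. Math. Anal.} 52 (2020). arXiv:2002.11994.
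\bibitem{Galdi} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}. Second edition, Springer, 2011.
\bibitem{HL} S.~Hensel and Yuning Liu. The sharp interface limit of a Navier-Stokes/Allen-Cahn system with constant mobility: Convergence rates by a relative energy approach. \emph{SIAM J. Math. Anal.} 55 (2023). arXiv:2201.09423.
\bibitem{JSX} S.~Jiang, X.~Su, and F.~Xie. Remarks on sharp interface limit for an incompressible Navier-Stokes and Allen-Cahn coupled system. arXiv:2205.01301.
\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{PR} F.~Pacard and M.~Ritor\'e. From constant mean curvature hypersurfaces to the gradient theory of phase transitions. \emph{J. Differential Geom.} 64 (2003), 359--423.
\end{thebibliography}

\end{document}
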